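\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\jnd}{\mathrm{jnd}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
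\newcommand{\fa}{\mathfrak{a}}
\newcommand{\gen}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Spectrum of a Tambara functor on a finite group]{Spectrum of an arbitrary Tambara functor on a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the prime spectrum of every Tambara functor $T$ on every finite group $G$, with its inclusions and its topology, in terms of prime ideals of ordinary commutative rings. The result holds also for all bi-incomplete Tambara functors. In the complete case, it gives a continuous bijection $\Spec T(G/G)\to\Spec T$ and sharp bounds for $\dim T$. As applications we calculate, for all $G$, the spectra of the bi-incomplete Burnside functors, of the representation ring functor, and of the free Tambara functors.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

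A {\it Tambara functor} $T$ on a finite group $G$ \cite{Tam} is a system of commutative rings $T(G/H)$, connected by restrictions $\res$, additive transfers $\ind$, multiplicative transfers $\jnd$, and conjugations. Nakaoka \cite{N_Ideal} defined its prime spectrum $\Spec T$. In \cite{N_Spec} he calculated the spectrum of the Burnside Tambara functor $\Omega_G$ on the cyclic group of order $p^r$, and found its dimension to be $r+1$.

His calculation was extended to cyclic groups by Calle and Ginnett \cite{CG}, and to all finite groups by Calle, Chan, Mehrle, Quigley, Spitz and Van Niel \cite{CCMQSV}. Less is known for other functors. The paper \cite{CMQSV} treats fixed point functors and, when $G$ has prime order, covers the spectrum of any $T$ by that of a `ghost' of $T$. For general $G$ and $T$, it is known that $\Spec T$ is a spectral space \cite{CS}, \cite{Heard}, and that it has a stratification by subgroups \cite{Wis}. Balchin, Quigley and Spitz \cite{BQS} introduced the spectrum of a {\it bi-incomplete} Tambara functor, in which $\ind^H_K$ and $\jnd^H_K$ are given only for prescribed inclusions $K\le_aH$ and $K\le_mH$ respectively. They prove reduction theorems and calculate the Burnside cases for cyclic groups of orders $p$ and $p^2$, but in general they have to rely on ad hoc arguments.

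In this article we determine $\Spec T$ with no hypothesis on the finite group, on the functor, or on the prescribed transfers. The main observation is that the quotient by a prime ideal is controlled by a single subgroup: a largest one which carries a nonzero element whose proper restrictions all vanish. To state the result, put
\[ \Phi^HT=T(G/H)\Big/\sum_{K<_aH}\ind^H_K\big(T(G/K)\big), \]
and regard $\Spec\Phi^HT$ as a subset of $\Spec T(G/H)$. For $\fp\in\Spec\Phi^HT$, let $\PP(H,\fp)$ be the largest ideal of $T$ whose value at $G/H$ is contained in $\fp$. Let $U_H\subseteq\Spec\Phi^HT$ be the open set of those $\fp$ which satisfy the following condition.
\begin{itemize}
\item[\fbox{$\mathcal{U}$}] $\ \Ker(\res^H_K)\not\subseteq\fp$ \ for every $K<_mH$.
\end{itemize}

\begin{thm}\label{ThmMain}
Let $T$ be any Tambara functor, possibly bi-incomplete, on any finite group $G$.
\begin{itemize}
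\item[{\rm (i)}] The assignment $(H,\fp)\mapsto\PP(H,\fp)$ gives a bijection
\[ \coprod_{(H)}U_H/N_G(H)\overset{\cong}{\longrightarrow}\Spec T, \]
where $(H)$ runs through the conjugacy classes of subgroups of $G$.
\item[{\rm (ii)}] For $\fp\in\Spec\Phi^HT$ and $\fq\in\Spec\Phi^KT$, we have $\PP(H,\fp)\subseteq\PP(K,\fq)$ if and only if there are $J\le_mH$ and $g\in G$ with ${}^g\!J\le K$ and
\[ (\jnd^H_J\circ c_g\circ\res^K_{{}^g\!J})^{-1}(\fp)\subseteq\fq. \]
\item[{\rm (iii)}] A subset $Z\subseteq\Spec T$ is closed if and only if it is stable under passing to larger prime ideals, and $\{\fp\mid\PP(H,\fp)\in Z\}$ is closed in $\Spec\Phi^HT$ for each $H\le G$.
\end{itemize}
\end{thm}

The ideals $\PP(H,\fp)$ generalize those of \cite{CG}, and those obtained from the ghost in \cite{CMQSV}. The idea of indexing ideals by a subgroup and an ideal of $\Phi^HT$ goes back to the work of Lewis \cite{Lewis} and Th\'evenaz \cite{Thev} on Green functors, and we claim no novelty in that case.

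For Tambara functors in the original sense, which we call {\it complete}, the sets $U_H$ have a simple description (Proposition \ref{PropU}), and we obtain the following. Here $\ell(G)$ is the largest length of a chain of subgroups of $G$.

\begin{thm}\label{ThmComplete}
Let $T\ne0$ be a complete Tambara functor on $G$, and put $d=\dim T(G/G)$.
\begin{itemize}
\item[{\rm (i)}] There is a canonical continuous bijection $\Spec T(G/G)\to\Spec T$.
\item[{\rm (ii)}] We have $d\le\dim T\le(d+1)(\ell(G)+1)-1$. Both bounds are attained for every $G$ and every $d$.
\item[{\rm (iii)}] If $T$ is finitely generated, then each $T(G/H)$ is a finitely generated ring, and $\dim T\le d+\ell(G)$. Equality holds for $\Omega_G$.
\end{itemize}
\end{thm}

In case (iii) there is an exact formula for $\dim T$ (Proposition \ref{PropDim}). The first assertion of (iii) is a Hilbert basis theorem. It was known for groups of prime order \cite{CMQSV}, for one generator at $G/G$ \cite{SSW}, and for some classes of groups including Dedekind groups \cite{Sun}. In the terminology of \cite{Sun}, it says that every finite group is Tambara finite. Explicit spectra are calculated in section \ref{SecEx}.

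\bigskip

All rings are commutative with $1$, and all $G$-sets are finite. We write ${}^g\!H=gHg^{-1}$, and $K<H$ means that $K$ is a proper subgroup of $H$. An {\it orbit} is a transitive $G$-set. A $G$-map between orbits is always surjective, and we call it {\it proper} if it is not an isomorphism.

\bigskip

We recall the definitions. A {\it transfer system} is a partial order $\le_t$ on the subgroups of $G$ which refines inclusion, is invariant under conjugation, and satisfies $K\cap L\le_tL$ whenever $K\le_tH$ and $L\le H$. It determines the class of $G$-maps $f$ with $G_x\le_tG_{f(x)}$ for all $x$. This class contains isomorphisms and folding maps. It is closed under composition, pullback, and restriction to $G$-subsets of the source.

Fix transfer systems $\le_m$ and $\le_a$ with classes $\M\subseteq\A$. We assume they are {\it compatible}: for $f\colon X\to Y$ in $\M$ and $u\colon C\to X$ in $\A$, the map $\varpi\colon\Pi_f(C)\to Y$ lies in $\A$. Here $\Pi_f$ is the right adjoint of the pullback along $f$.

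\begin{dfn}[\cite{Tam}, \cite{BH}]
An {\it $(\M,\A)$-Tambara functor} $T$ assigns a ring $T(X)$ to each $G$-set $X$, taking disjoint unions to products. To $f\colon X\to Y$ it assigns, functorially,
\begin{itemize}
\item a ring homomorphism $f^{\ast}\colon T(Y)\to T(X)$,
\item an additive homomorphism $f_+\colon T(X)\to T(Y)$, if $f\in\A$,
\item a multiplicative homomorphism $f_{\bullet}\colon T(X)\to T(Y)$, if $f\in\M$.
\end{itemize}
The two transfers along folding maps are the sum and the product. Both transfers commute with restrictions in pullback squares (the Mackey condition). Finally, for $f$ and $u$ as above, the distributive law
\[ f_{\bullet}u_+=\varpi_+\rho_{\bullet}\lambda^{\ast} \]
holds, where $\rho\colon X\times_Y\Pi_f(C)\to\Pi_f(C)$ is the projection and $\lambda\colon X\times_Y\Pi_f(C)\to C$ is the evaluation. We say $T$ is {\it complete} if $\M$ consists of all $G$-maps.
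\end{dfn}

For the projection $G/K\to G/H$ these three maps are written as $\res^H_K$, $\ind^H_K$, $\jnd^H_K$, and $c_g\colon T(G/{}^g\!H)\to T(G/H)$ denotes the conjugation. We use the following standard consequences of the definition. The projection formula $f_+(f^{\ast}(a)b)=af_+(b)$ holds. If $f$ is surjective then $f_{\bullet}(0)=0$, and if $f$ is an isomorphism then $f_+=f_{\bullet}=(f^{-1})^{\ast}$. Moreover, for $f\colon X\to Y$ in $\M$, put
\begin{align*}
B&=\{(y,S)\mid y\in Y,\ S\subseteq f^{-1}(y)\}\cong\Pi_f(X\amalg X),\\
W&=\{(y,S,x)\mid (y,S)\in B,\ x\in S\},\\
W'&=\{(y,S,x)\mid (y,S)\in B,\ x\in f^{-1}(y)\setminus S\},
\end{align*}
with projections $\varpi\colon B\to Y$, $X\overset{\lambda}{\leftarrow}W\overset{\rho}{\to}B$ and $X\overset{\lambda'}{\leftarrow}W'\overset{\rho'}{\to}B$. Then $\varpi\in\A$ and $\rho,\rho'\in\M$, and the distributive law gives
\begin{equation}\label{EqSum}
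f_{\bullet}(a+b)=\varpi_+\big(\rho_{\bullet}\lambda^{\ast}(a)\cdot\rho'_{\bullet}\lambda^{\prime\ast}(b)\big).
\end{equation}

\begin{dfn}[\cite{N_Ideal}, cf.\ \cite{BQS}]\label{DefPrime}
An {\it ideal} $\I$ of $T$ is a family of ideals $\I(O)\subseteq T(O)$, indexed by orbits, which is preserved by all the available $f^{\ast},f_+,f_{\bullet}$ between orbits. An ideal $\PP\ne T$ is {\it prime} if any ideals $\I,\J$ with $\I(O)\J(O)\subseteq\PP(O)$ for all $O$ satisfy $\I\subseteq\PP$ or $\J\subseteq\PP$. The set $\Spec T$ of prime ideals has the topology whose closed sets are the $V(\I)=\{\PP\mid\I\subseteq\PP\}$. We write $\dim T$ for the supremum of the lengths of chains of prime ideals.
\end{dfn}

If $f$ is a map of orbits and $a\in\I(X)$, then each orbit of $B$ with $S\ne\emptyset$ contributes an element of $\I(Y)$ to $(\ref{EqSum})$. Thus $f_{\bullet}(a+b)-f_{\bullet}(b)\in\I(Y)$, and $T/\I$ is again an $(\M,\A)$-Tambara functor.

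\section{Translates and the rings $\Phi(O)$}

Until the end of section \ref{SecSpec}, $T$ is any $(\M,\A)$-Tambara functor. We work with orbits rather than subgroups.

\begin{dfn}
Let $O$ and $X$ be orbits.
\begin{enumerate}
\item Let $\tau(O)\subseteq T(O)$ be the sum of the images of $u_+$ for all proper maps $u\colon C\to O$ in $\A$. This is an ideal by the projection formula. Put $\Phi(O)=T(O)/\tau(O)$, so that $\Phi(G/H)=\Phi^HT$.
\item A {\it span} from $X$ to $O$ is a diagram of orbits $s=(X\overset{w}{\leftarrow}D\overset{v}{\to}O)$ with $v\in\M$. For $a\in T(X)$, we call $v_{\bullet}w^{\ast}(a)$ a {\it translate} of $a$ in $T(O)$, and denote its class in $\Phi(O)$ by $\theta_s(a)$.
\end{enumerate}
\end{dfn}
Up to isomorphism, there are only finitely many orbits and spans. The next lemma is a form of the well-known Tambara reciprocity.

\begin{lem}\label{LemPhi}
For a map of orbits $v\colon D\to O$ in $\M$, the map $v_{\bullet}$ induces a ring homomorphism $\Phi(D)\to\Phi(O)$. In particular, each $\theta_s\colon T(X)\to\Phi(O)$ is a ring homomorphism.
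\end{lem}
\begin{proof}
Apply $(\ref{EqSum})$ to $v$, and decompose $B$ into orbits. The orbit of $(y,S)$ maps isomorphically onto $O$ if and only if $S$ is $G_y$-stable. Since $G_y$ is transitive on $v^{-1}(y)$, this means $S=v^{-1}(y)$ or $S=\emptyset$. Thus $v_{\bullet}(a+b)\equiv v_{\bullet}(a)+v_{\bullet}(b)$ modulo $\tau(O)$.

Let $u\colon C\to D$ be a proper map in $\A$. It has no section, and hence by adjunction $\Pi_v(C)\to O$ has no section. So every orbit of $\Pi_v(C)$ is proper over $O$, and the distributive law shows that $v_{\bullet}u_+$ takes values in $\tau(O)$.
\end{proof}

In the complete case, the following description of principal ideals is due to Nakaoka \cite{N_Ideal}.

\begin{lem}\label{LemPrincipal}
Let $X$ be an orbit, and let $\gen{a}$ be the smallest ideal containing $a\in T(X)$. For an orbit $Y$, the set $\gen{a}(Y)$ consists of the finite sums of elements $u_+(ct)$, where $u\colon C\to Y$ is a map of orbits in $\A$, $c\in T(C)$, and $t$ is a translate of $a$ in $T(C)$.
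\end{lem}
\begin{proof}
Let $\I(Y)$ be the set of these sums. Clearly $a\in\I(X)$ and $\I(Y)\subseteq\gen{a}(Y)$, so it suffices to show that $\I$ is an ideal. By decomposing into orbits, we see that $\I(Y)$ is also the set of elements
\[ u_+\big(c\cdot v_{\bullet}w^{\ast}(a)\big)\qquad(Y\overset{u}{\leftarrow}C\overset{v}{\leftarrow}D\overset{w}{\to}X,\ \ c\in T(C)), \]
where $C,D$ are arbitrary $G$-sets, $u\in\A$, and $v\in\M$ is surjective. This form is preserved by additive transfers, by multiplication with elements of $T(Y)$ (projection formula), and by restrictions (Mackey condition). For a map of orbits $f\colon Y\to Y'$ in $\M$, the distributive law and the Mackey condition give
\[ f_{\bullet}u_+\big(c\cdot v_{\bullet}w^{\ast}(a)\big)=\varpi_+\big(\rho_{\bullet}\lambda^{\ast}(c)\cdot(\rho v')_{\bullet}w^{\prime\ast}(a)\big) \]
for some $w'$, where $\rho$ is a pullback of $f$ and $v'$ is a pullback of $v$. Since $\rho v'\in\M$ is surjective, this lies in $\I(Y')$.
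\end{proof}

We also need an integral equation, which is calculated in the Appendix. For the integrality of restrictions in the complete case, see also \cite{SSW}.

\begin{lem}\label{LemInt}
Let $f\colon D\to O$ be a map of orbits in $\M$, and put $n=|D|/|O|$. For any $x\in T(D)$, there are $e_1(x),\ldots,e_n(x)\in\gen{x}(O)$ satisfying
\[ x^n+\sum_{i=1}^n(-1)^if^{\ast}(e_i(x))\,x^{n-i}=0. \]
In particular $f^{\ast}$ is integral, and any prime ideal of $T(O)$ containing $\Ker f^{\ast}$ is the inverse image of a prime ideal of $T(D)$.
\end{lem}

\section{Ideals $\PP(O,\fp)\subseteq T$}

\begin{dfn}
A {\it point} of $T$ is a pair $(O,\fp)$ of an orbit $O$ and a prime ideal $\fp\subseteq T(O)$ containing $\tau(O)$. We also regard $\fp$ as a prime ideal of $\Phi(O)$. For each orbit $X$, put
\begin{equation}\label{EqP}
\PP(O,\fp)(X)=\bigcap_s\theta_s^{-1}(\fp),
\end{equation}
where $s$ runs through the spans from $X$ to $O$. An empty intersection means $T(X)$.
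\end{dfn}

\begin{prop}\label{PropP}
For any point $(O,\fp)$, the following holds.
\begin{enumerate}
\item $\PP(O,\fp)$ is the largest ideal $\I$ of $T$ satisfying $\I(O)\subseteq\fp$.
\item $\PP(O,\fp)$ is prime.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\PP=\PP(O,\fp)$.

\noindent(1) Each $\PP(X)$ is an ideal of $T(X)$ by Lemma \ref{LemPhi}. Consider an element $u_+(ct)\in\gen{a}(O)$ as in Lemma \ref{LemPrincipal}. If $u$ is proper, it lies in $\tau(O)\subseteq\fp$. Otherwise it is a multiple of a translate of $a$. Hence
\[ a\in\PP(X)\ \Longleftrightarrow\ \gen{a}(O)\subseteq\fp. \]
The image $a'$ of $a$ under a structure morphism satisfies $\gen{a'}\subseteq\gen{a}$, and thus $\PP$ is an ideal. The same equivalence shows that it is the largest one with $\PP(O)\subseteq\fp$.

\noindent(2) We have $\PP\ne T$ since $\PP(O)\subseteq\fp$. If $\I(O)\J(O)\subseteq\PP(O)$, then $\fp$ contains $\I(O)$ or $\J(O)$, and (1) applies.
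\end{proof}

Thus $\PP(G/H,\fp)$ is the ideal $\PP(H,\fp)$ of the introduction.

\begin{cor}\label{CorIncl}
For points $(O,\fp)$ and $(O',\fp')$, we have $\PP(O,\fp)\subseteq\PP(O',\fp')$ if and only if $\theta_s^{-1}(\fp)\subseteq\fp'$ for some span $s$ from $O'$ to $O$.
\end{cor}
\begin{proof}
By Proposition \ref{PropP}, the inclusion is equivalent to $\PP(O,\fp)(O')\subseteq\fp'$. A prime ideal contains the finite intersection $(\ref{EqP})$ if and only if it contains one of its terms.
\end{proof}

\section{Structure of $\Spec T$}\label{SecSpec}

Let $U(O)$ be the set of $\fp\in\Spec\Phi(O)$ such that $\Ker f^{\ast}\not\subseteq\fp$ for every proper $f\colon D\to O$ in $\M$. Thus $U(G/H)=U_H$. We show that each prime ideal of $T$ comes from a point with $\fp\in U(O)$, and that this point is unique up to isomorphism. Both steps use the following condition on a point $(O,\fp)$.
\begin{itemize}
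\item[\fbox{$\mathcal{E}$}] There is $a\in T(O)\setminus\fp$ such that $w^{\ast}(a)\in\PP(O,\fp)(D)$ for every proper map $w\colon D\to O$, whether or not $w$ lies in $\M$.
\end{itemize}

\subsection{Existence}

\begin{prop}\label{PropExist}
Any prime ideal $\PP$ of $T$ is equal to $\PP(O,\fp)$ for some point $(O,\fp)$ satisfying $\mathcal{E}$.
\end{prop}
\begin{proof}
A point of $T/\PP$ pulls back to a point of $T$, compatibly with $(\ref{EqP})$ and $\mathcal{E}$. So we may assume $\PP=0$. For an orbit $Y$, put
\[ E(Y)=\{a\in T(Y)\mid w^{\ast}(a)=0\ \text{for every proper}\ w\colon D\to Y\}. \]
This is an ideal of $T(Y)$, stable under $\mathrm{Aut}(Y)$. Any nonzero $z\in T(Y)$ restricts to a nonzero element of some $E(Y')$: take $w\colon Y'\to Y$ with $|Y'|$ largest subject to $w^{\ast}(z)\ne0$. Since $T\ne0$, we can therefore choose an orbit $O$ of the {\it smallest} cardinality satisfying $E(O)\ne0$.

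Let $a\in E(O)$. A translate $v_{\bullet}w^{\ast}(a)$ vanishes unless $w$ is an isomorphism. By Lemma \ref{LemPrincipal}, it follows that $\gen{a}(Y)=0$ unless there is a $G$-map $O\to Y$, and that
\begin{equation}\label{EqGen}
\gen{a}(O)=\sum_{\sigma\in\mathrm{Aut}(O)}T(O)\,\sigma^{\ast}(a)\ \subseteq E(O).
\end{equation}

\begin{claim}\label{Claim}
For any nonzero $a\in E(O)$, the following holds.
\begin{enumerate}
\item For any ideal $\I\ne0$, we have $a\cdot\I(O)\ne0$.
\item For any nonzero $b\in E(O)$, there is $\sigma\in\mathrm{Aut}(O)$ with $a\,\sigma^{\ast}(b)\ne0$.
\item $a$ is not nilpotent.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim \ref{Claim}]
(1) Since $0$ is prime, there are an orbit $Y$ and elements $x\in\gen{a}(Y)$, $y\in\I(Y)$ with $xy\ne0$. After a restriction we may assume $xy\in E(Y)$, and then $|Y|\ge|O|$. Since $x\ne0$, there is a map $O\to Y$, which must be an isomorphism. So we may assume $Y=O$. By $(\ref{EqGen})$ we have $\sigma^{\ast}(a)y\ne0$ for some $\sigma$, and thus $a\cdot(\sigma^{-1})^{\ast}(y)\ne0$.

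\noindent(2) Apply (1) to $\I=\gen{b}$, and use $(\ref{EqGen})$ for $b$.

\noindent(3) If $a$ is nilpotent, then $\fa=\gen{a}(O)$ is a nilpotent ideal by $(\ref{EqGen})$. Take $n\ge1$ with $\fa^n\ne0=\fa^{n+1}$. Since $\fa^n$ is stable under $\mathrm{Aut}(O)$, any nonzero $b\in\fa^n$ contradicts (2).
\end{proof}

Fix a nonzero $a\in E(O)$. By (3), there is a {\it minimal} prime ideal $\fp$ of $T(O)$ with $a\notin\fp$. The projection formula gives $a\cdot\tau(O)=0$, and hence $\tau(O)\subseteq\fp$. So $(O,\fp)$ is a point satisfying $\mathcal{E}$.

It remains to show that $\I=\PP(O,\fp)$ is zero. Suppose not. By (1), there is a nonzero $b\in a\cdot\I(O)\subseteq E(O)\cap\I(O)$. All the $\sigma^{\ast}(b)$ lie in $\I(O)\subseteq\fp$. Since $\fp$ is minimal, they are nilpotent in the localization at $\fp$. Thus there is $c\notin\fp$ such that $c\,\sigma^{\ast}(b)$ is nilpotent for every $\sigma$. Then $ac\,\sigma^{\ast}(b)$ is a nilpotent element of $E(O)$, and is zero by (3). Since $ac\notin\fp$ is a nonzero element of $E(O)$, this contradicts (2).
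\end{proof}

\begin{lem}\label{LemEU}
If a point $(O,\fp)$ satisfies $\mathcal{E}$, then $\fp\in U(O)$.
\end{lem}
\begin{proof}
Let $a$ be as in $\mathcal{E}$, and let $f\colon D\to O$ be a proper map in $\M$. Apply Lemma \ref{LemInt} to $x=f^{\ast}(a)\in\PP(O,\fp)(D)$. Then
\[ a^n+\sum_{i=1}^n(-1)^ie_i(x)a^{n-i} \]
belongs to $\Ker f^{\ast}$. It does not belong to $\fp$, since $a\notin\fp$ and $e_i(x)\in\gen{x}(O)\subseteq\fp$.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{PropUnique}
Suppose that $(O,\fp)$ satisfies $\mathcal{E}$, that $\fp'\in U(O')$, and that $\PP(O,\fp)=\PP(O',\fp')$. Then there is an isomorphism $v\colon O\to O'$ with $v_{\bullet}(\fp)=\fp'$.
\end{prop}
\begin{proof}
Denote the common ideal by $\PP$, and let $a$ be as in $\mathcal{E}$. By Corollary \ref{CorIncl}, there are spans $O\overset{w}{\leftarrow}C\overset{v}{\to}O'$ and $O'\overset{h}{\leftarrow}D\overset{k}{\to}O$ satisfying
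\begin{equation}\label{EqTwo}
(v_{\bullet}w^{\ast})^{-1}(\fp')\subseteq\fp,\qquad(k_{\bullet}h^{\ast})^{-1}(\fp)\subseteq\fp'.
\end{equation}
The first inclusion gives $v_{\bullet}w^{\ast}(a)\notin\fp'$. Hence $w^{\ast}(a)\notin\PP(C)$, and $w$ is an isomorphism. We may assume $C=O$ and $w=\id$.

The second inclusion now gives $k_{\bullet}h^{\ast}v_{\bullet}(a)\notin\fp$, and hence $h^{\ast}v_{\bullet}(a)\notin\PP(D)$. Take any orbit $Y$ of the nonempty $G$-set $O\times_{O'}D$, with projections $\alpha\colon Y\to O$ and $\beta\colon Y\to D$. By the Mackey condition, $h^{\ast}v_{\bullet}(a)$ is a multiple of $\beta_{\bullet}\alpha^{\ast}(a)$. Thus $\alpha^{\ast}(a)\notin\PP(Y)$, and $\alpha$ is an isomorphism. From
\[ |O|=|Y|\ge|D|\ge|O| \]
we see that $\beta$ and $k$ are isomorphisms too. Consequently $h=v\alpha\beta^{-1}$ lies in $\M$.

By $(\ref{EqTwo})$ we have $\Ker h^{\ast}\subseteq\fp'$. Since $\fp'\in U(O')$, the map $h$ is an isomorphism, and hence so is $v$. Now $(\ref{EqTwo})$ gives
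\[ \fp'\subseteq v_{\bullet}(\fp)\subseteq(vkh^{-1})_{\bullet}(\fp'). \]
The automorphism $vkh^{-1}$ has finite order, and so both inclusions are equalities.
\end{proof}

\subsection{Closed subsets}

\begin{prop}\label{PropTop}
A subset $Z\subseteq\Spec T$ is closed if and only if it is stable under passing to larger prime ideals, and
\[ Z_O=\{\fp\in\Spec\Phi(O)\mid\PP(O,\fp)\in Z\} \]
is closed for every orbit $O$.
\end{prop}
\begin{proof}
If $Z=V(\I)$, then $Z_O=\{\fp\mid\I(O)\subseteq\fp\}$ by Proposition \ref{PropP}. So the conditions are necessary.

Conversely, assume the conditions. Put $\fa_O=\bigcap_{\fp\in Z_O}\fp\subseteq\Phi(O)$ and $\I=\bigcap_{\PP\in Z}\PP$. We have to show $V(\I)\subseteq Z$. By Proposition \ref{PropExist}, any member of $V(\I)$ is of the form $\PP(O',\fp')$, and we have
\[ \fp'\supseteq\I(O')=\bigcap_O\bigcap_s\theta_s^{-1}(\fa_O), \]
where $s$ runs through the spans from $O'$ to $O$. This intersection is finite, and thus $\theta_s^{-1}(\fa_O)\subseteq\fp'$ for some $O$ and $s$. In other words, the multiplicative subset $\theta_s(T(O')\setminus\fp')$ of $\Phi(O)$ is disjoint from $\fa_O$. Take a prime ideal $\fp\supseteq\fa_O$ disjoint from it. Then $\fp\in Z_O$ since $Z_O$ is closed, and $\theta_s^{-1}(\fp)\subseteq\fp'$. By Corollary \ref{CorIncl}, the ideal $\PP(O',\fp')$ contains $\PP(O,\fp)\in Z$, and hence belongs to $Z$.
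\end{proof}

In particular, if the rings $\Phi(O)$ are Noetherian, then the closed sets are the finite unions of sets $V(\PP)$ with $\PP$ prime. In this case the inclusions determine the topology.

\subsection{Total picture}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
The source of the map in (i) is the set of isomorphism classes of points $(O,\fp)$ with $\fp\in U(O)$. The map is well-defined by Proposition \ref{PropP}, and surjective by Proposition \ref{PropExist} and Lemma \ref{LemEU}. If two such points give the same prime ideal, then by Proposition \ref{PropUnique} both are isomorphic to the point found in Proposition \ref{PropExist}. Thus the map is injective. Parts (ii) and (iii) are Corollary \ref{CorIncl} and Proposition \ref{PropTop}.
\end{proof}

\begin{rem}
Primeness is also defined elementwise, as in \cite{N_Spec}: $\PP\ne T$, and any $a,b$ outside $\PP$ have translates in a common $T(O)$ whose product is outside $\PP$. This condition clearly implies the one in Definition \ref{DefPrime}, and each $\PP(O,\fp)$ satisfies it by $(\ref{EqP})$. So the two definitions agree for every $(\M,\A)$.
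\end{rem}

\section{Complete Tambara functors}

In this section $T\ne0$ is complete. Any prime ideal of $T(O)$ not containing the ideal $E(O)=\bigcap_{w\ \mathrm{proper}}\Ker w^{\ast}$ contains $\tau(O)$, since $E(O)\tau(O)=0$. Hence
\begin{equation}\label{EqU}
U(O)=\{\fp\in\Spec T(O)\mid E(O)\not\subseteq\fp\}.
\end{equation}
If $\fp'\in U(O')$, then the span $O'\overset{w}{\leftarrow}D\to O$ in Corollary \ref{CorIncl} satisfies $\Ker w^{\ast}\subseteq\fp'$, and so $w$ is an isomorphism. Thus for $\fp'\in U(O')$ we have
\begin{equation}\label{EqIncl}
\PP(O,\fp)\subseteq\PP(O',\fp')\ \Longleftrightarrow\ v_{\bullet}^{-1}(\fp)\subseteq\fp'\ \text{ for some }\ v\colon O'\to O.
\end{equation}

\subsection{The sets $U_H$}

The value $\Omega_G(G/H)$ is the Burnside ring of $H$. For $L\le H$, let $\varphi_L\colon\Omega_G(G/H)\to\Z$ be the homomorphism counting $L$-fixed points. For a prime $q$, let $O^q(L)$ be the smallest normal subgroup of $L$ of $q$-power index, and put $O^0(L)=L$.

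\begin{fact}[Dress \cite{Dress}]\label{FactDress}
The prime ideals of $\Omega_G(G/H)$ are the ideals $\fp_H(L,q)=\varphi_L^{-1}(q\Z)$, where $L\le H$ and $q$ is a prime or $0$. We have $\fp_H(L,q)\subseteq\fp_H(L',q')$ if and only if $q\Z\subseteq q'\Z$ and $O^{q'}(L),O^{q'}(L')$ are conjugate in $H$. For each prime ideal, $L$ can be chosen so that $|N_H(L):L|\notin q\Z$, and it is then unique up to conjugacy in $H$.
\end{fact}

\begin{prop}\label{PropU}
Let $\fp\in\Spec\Phi^HT$ have residue characteristic $q\ge0$. Then $\fp\notin U_H$ if and only if $q>0$ and $H$ has a normal subgroup $K$ of index $q$ such that
\begin{equation}\label{EqFrob}
\jnd^H_K\res^H_K(x)\equiv x^q\pmod{\fp}
\end{equation}
for all $x\in T(G/H)$. It suffices to check $(\ref{EqFrob})$ for a set of elements whose images generate the ring $\Phi^HT$.
\end{prop}
\begin{proof}
If $(\ref{EqFrob})$ holds, then $\Ker\res^H_K\subseteq\fp$, and so $\fp\notin U_H$.

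Conversely, if $\fp\notin U_H$, then $\Ker\res^H_K\subseteq\fp$ for some maximal subgroup $K<H$. By Lemma \ref{LemInt}, $\fp$ is the inverse image of a prime ideal $\fq\subseteq T(G/K)$. Pull back both along the unique morphism $\Omega_G\to T$. Since $\fp$ contains all proper additive transfers, it gives $\fp_H(H,q)$, while $\fq$ gives $\fp_K(L,q)$ for some $L\le K$. Thus $\fp_H(H,q)=\fp_H(L,q)$. By Fact \ref{FactDress}, we have $q>0$ and $O^q(H)\le K$. So $K$ is normal of index $q$. By the Mackey condition, $\jnd^H_K\res^H_K(x)-x^q$ lies in $\Ker\res^H_K\subseteq\fp$.

For the last assertion, both sides of $(\ref{EqFrob})$ are ring homomorphisms to $T(G/H)/\fp$. It suffices to show that the left one kills $\ind^H_L(y)$ for each maximal $L<H$. If $L\ne K$, then $\res^H_K\ind^H_L(y)$ is an additive transfer from $K\cap L<K$, and Lemma \ref{LemPhi} applies. If $L=K$, it is the sum of the $q$ conjugates of $y$ under $H/K$, whose image under $\jnd^H_K$ is congruent to $q\cdot\jnd^H_K(y)\in\fp$.
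\end{proof}

\subsection{Comparison with $\Spec T(G/G)$}

\begin{prop}\label{PropPsi}
For each $\fr\in\Spec T(G/G)$, there is a largest ideal $\Psi(\fr)$ of $T$ whose value at $G/G$ is contained in $\fr$. This gives a continuous, order-preserving bijection
\[ \Psi\colon\Spec T(G/G)\to\Spec T. \]
It is a homeomorphism if and only if, for all $K\le H\le G$ and $x\in T(G/G)$, the element $\jnd^H_K\res^G_K(x)$ lies in the radical of the ideal of $\Phi^HT$ generated by $\res^G_H(x)$.
\end{prop}
\begin{proof}
Let $(O,\fp)$ be a point, and let $\fr$ be the inverse image of $\fp$ under the restriction $T(G/G)\to T(O)$. We say that $(O,\fp)$ lies over $\fr$. For an ideal $\I$, the inclusion $\I(O)\subseteq\fp$ clearly implies $\I(G/G)\subseteq\fr$. Conversely if $\I(G/G)\subseteq\fr$, then for $x\in\I(O)$, Lemma \ref{LemInt} applied to $O\to G/G$ gives $x^n\in\fp$. Hence $\Psi(\fr)$ exists and equals $\PP(O,\fp)$.

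Now let $\fr$ be arbitrary. Among the orbits $O$ such that $\fr$ is the inverse image of some $\fp\in\Spec T(O)$, take one of the largest cardinality. Then $\fp\in U(O)$ by Lemma \ref{LemInt} and $(\ref{EqU})$. So $\Psi$ is well-defined. By Theorem \ref{ThmMain}\,(i) it is surjective. It is also injective, since $\Psi(\fr)$ determines this $(O,\fp)$ up to isomorphism, and thus determines $\fr$. It preserves inclusions by definition, and is continuous since $\Psi^{-1}(V(\I))=V(\I(G/G))$.

By $(\ref{EqP})$, the last condition in the statement says that $\fr\subseteq\PP(O,\fp)(G/G)$ whenever $(O,\fp)$ lies over $\fr$. That is, it says $\Psi(\fr)(G/G)=\fr$ for all $\fr$. If this holds, then $\Psi(V(x))=V(\gen{x})$ for every $x\in T(G/G)$, and $\Psi$ is a homeomorphism. Conversely if $\Psi$ is a homeomorphism, comparing the closures of $\fr$ and $\Psi(\fr)$ gives $V(\fr)=V(\Psi(\fr)(G/G))$. Since $\Psi(\fr)(G/G)$ is radical by $(\ref{EqP})$, it equals $\fr$.
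\end{proof}

For the fixed point functor of a $G$-ring $R$, we have $\jnd^H_K\res^H_K(x)=x^{|H:K|}$. So its spectrum is homeomorphic to $\Spec R^G$, as was shown in \cite{CMQSV}.

\subsection{Finite generation}\label{SubsecFG}

For a $G$-set $X$, let $\Omega_G[X]$ be the free Tambara functor on a generator $\xi\in\Omega_G[X](X)$. By \cite{Tam}, the group $\Omega_G[X](Y)$ is free abelian on the isomorphism classes of diagrams $X\overset{w}{\leftarrow}D\overset{v}{\to}C\overset{u}{\to}Y$ with $C$ an orbit, where such a diagram stands for $u_+v_{\bullet}w^{\ast}(\xi)$. We say that $T$ is {\it finitely generated} if it is a quotient of some $\Omega_G[X]$.

For $Y=G/H$, the ideal $\tau(Y)$ is spanned by the diagrams with $u$ proper. The other diagrams are the $G$-sets $D$ over $X\times G/H$, and they multiply by disjoint union. Therefore $\Phi^H\Omega_G[X]$ is a polynomial ring
\begin{equation}\label{EqPoly}
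\Phi^H\Omega_G[X]=\Z[\,t_{L,x}\,],\qquad t_{L,x}=\jnd^H_L(x^{\ast}(\xi)).
\end{equation}
Here $(L,x)$ runs through the $H$-conjugacy classes of pairs of $L\le H$ and $x\in X^L$, and $x$ is regarded as a map $G/L\to X$. We denote the number of these classes by $d_H(X)$.

The following argument extends the use of integrality in \cite[Proposition 3.12]{SSW}.

\begin{prop}\label{PropFG}
If $T$ is finitely generated, then $T(O)$ is a finitely generated ring for every orbit $O$. In particular, $T$ satisfies the ascending chain condition on ideals.
\end{prop}
\begin{proof}
By $(\ref{EqPoly})$, each $\Phi(D)$ is a finitely generated ring. Take representatives $w\colon D\to O$ of the finitely many isomorphism classes of orbits over $O$. For each of them, choose finitely many generators of $\Phi(D)$. By Lemma \ref{LemInt}, they satisfy monic equations over $T(O)$. Let $R\subseteq T(O)$ be the subring generated by the coefficients of all these equations. Then $R$ is a finitely generated ring, and each $\Phi(D)$ is a finite $R$-module through $w^{\ast}$.

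For each $w$, lift finitely many $R$-module generators of $\Phi(D)$ to $T(D)$. Let $N\subseteq T(O)$ be the $R$-module generated by the images of all these lifts under the maps $w_+$. By the projection formula,
\[ w_+(T(D))\subseteq N+w_+(\tau(D)). \]
The last term consists of sums of additive transfers from orbits larger than $D$. By descending induction on $|D|$, we obtain $w_+(T(D))\subseteq N$ for all $w$. For $w=\id$, this shows that $T(O)=N$ is a finite $R$-module.
\end{proof}

\subsection{Dimension}

For a chain of subgroups $\gamma=(H_0>H_1>\cdots>H_m)$, put $|\gamma|=m$ and
\[ U_{\gamma}=\{\fp\in U_{H_0}\mid(\jnd^{H_0}_{H_j})^{-1}(\fp)\in U_{H_j}\ \text{for all}\ j\}. \]
By Lemma \ref{LemPhi}, this is open in $\Spec\Phi^{H_0}T$. By Proposition \ref{PropU}, it contains all the prime ideals of residue characteristic $0$.

\begin{prop}\label{PropDim}
Put $d=\dim T(G/G)$.
\begin{enumerate}
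\item We have $d\le\dim T\le(d+1)(\ell(G)+1)-1$.
\item If $T$ is finitely generated, then
\[ \dim T=\max_{U_{\gamma}\ne\emptyset}\big(|\gamma|+\dim U_{\gamma}\big)\ \le\ d+\ell(G). \]
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{LemInt}, we have $\dim T(O)\le d$ for each orbit $O$. Take any chain of prime ideals $\PP_0\subsetneq\cdots\subsetneq\PP_n$, and write $\PP_i=\PP(O_i,\fp_i)$ with $\fp_i\in U(O_i)$. By $(\ref{EqIncl})$, there are maps $v_i\colon O_i\to O_{i-1}$ with
\begin{equation}\label{EqChain}
(v_i)_{\bullet}^{-1}(\fp_{i-1})\subseteq\fp_i.
\end{equation}
This inclusion is strict if $v_i$ is an isomorphism. Let $m\le\ell(G)$ be the number of proper $v_i$.

\noindent(1) The proper $v_i$ cut the chain into $m+1$ segments. Each segment gives a strict chain of prime ideals in one ring $T(O)$, and so has at most $d+1$ members. This proves the upper bound. The lower bound follows from Proposition \ref{PropPsi}.

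\noindent(2) By Proposition \ref{PropFG}, all the rings concerned are finitely generated. Recall that for a prime ideal $\fp$ of a finitely generated ring $R$, the number $\delta(\fp)=\dim R/\fp$ is the transcendence degree of the residue field over its prime field, increased by $1$ in characteristic $0$. Hence $\delta$ does not increase under inverse images, and $\dim U=\max_{\fp\in U}\delta(\fp)$ for any nonempty open $U\subseteq\Spec R$.

By $(\ref{EqChain})$ we have $\delta(\fp_i)\le\delta(\fp_{i-1})$, with strict inequality if $v_i$ is an isomorphism. Thus $n-m\le\delta(\fp_0)$. Choose an element of $O_n$. The distinct stabilizers of its images in the $O_i$ form a chain $\gamma$ with $|\gamma|=m$. The inverse image of $\fp_0$ in $T(O_i)$ is contained in $\fp_i$, and hence lies in $U(O_i)$ by $(\ref{EqU})$. So $\fp_0\in U_{\gamma}$, and $n\le|\gamma|+\dim U_{\gamma}$.

Conversely, let $\fq_0\subsetneq\cdots\subsetneq\fq_k$ be a chain in $U_{\gamma}$, for any $\gamma=(H_0>\cdots>H_m)$. By $(\ref{EqIncl})$, the ideals
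\[ \PP(H_0,\fq_i)\ \ (0\le i\le k),\qquad\PP\big(H_j,(\jnd^{H_0}_{H_j})^{-1}(\fq_k)\big)\ \ (1\le j\le m) \]
form an increasing sequence. They are distinct by Theorem \ref{ThmMain}\,(i), since strictly nested ideals are never conjugate under a finite group. Thus $\dim T\ge m+k$.
\end{proof}

\begin{ex}\label{ExSharp}
The lower bound in (1) is attained by fixed point functors. We construct a functor attaining the upper bound, for any $G$ and any finite $d$.

For a ring $F$, let $\widetilde{\Omega}_F(X)$ be the ring of $F$-valued functions on the isomorphism classes of maps $u\colon O\to X$ from orbits. For $f\colon X\to Y$, put
\[ (f^{\ast}a)(u)=a(fu),\qquad(f_+a)(u)=\sum_{fu'=u}a(u'),\qquad(f_{\bullet}a)(u)=\prod_{O'}a(O'\to X), \]
where $O'$ runs through the orbits of $O\times_YX$. For $F=\Z$ this is the ghost of $\Omega_G$, which is a Tambara functor by \cite[\S3]{CCMQSV}. The axioms are identities between polynomials with integer coefficients, and thus hold for any $F$.

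Put $\ell=\ell(G)$. Let $R_0$ be the polynomial ring in $d$ variables over $\Q$, and let $R_{j+1}$ be the polynomial ring in $d$ new variables over the fraction field of $R_j$. Let $T\subseteq\widetilde{\Omega}_{R_{\ell}}$ consist of the functions whose value at each $u\colon G/L\to X$ lies in $R_{\ell(L)}$. This is closed under the three operations. The ring $T(G/H)$ is the product of the $R_{\ell(L)}$ over the conjugacy classes of subgroups $L$ of $H$. So it is Noetherian of dimension $d$, and $U_H=\Spec R_{\ell(H)}$ by $(\ref{EqU})$. On these factors, $\jnd^H_K$ induces the inclusion $R_{\ell(K)}\subseteq R_{\ell(H)}$.

Take a chain $e=H_0<\cdots<H_{\ell}=G$, so that $\ell(H_j)=j$, and a chain of $d+1$ prime ideals in each $R_j$. Every prime ideal of $R_{j+1}$ meets $R_j$ in $0$. By $(\ref{EqIncl})$ and Theorem \ref{ThmMain}\,(i), these chains join to a chain of $(d+1)(\ell+1)$ distinct prime ideals of $T$.
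\end{ex}

Propositions \ref{PropPsi}, \ref{PropFG}, \ref{PropDim} and Example \ref{ExSharp}, together with Example \ref{ExBurn} below, prove Theorem \ref{ThmComplete}.

\section{Calculation of spectra}\label{SecEx}

All the rings in this section are Noetherian, so the inclusions determine the topology.

\subsection{Burnside functors}

\begin{ex}\label{ExBurn}
For the complete functor $\Omega_G$, we have $\Phi^H\Omega_G=\Z$. By Proposition \ref{PropU}, the set $U_H$ consists of the ideals $(q)$ with $O^q(H)=H$, including $q=0$. For two such pairs, $(\ref{EqIncl})$ shows that $\PP(H,(q))\subseteq\PP(K,(q'))$ if and only if $q\Z\subseteq q'\Z$ and $K$ is conjugate to a subgroup of $H$. Proposition \ref{PropDim} gives $\dim\Omega_G=\ell(G)+1$. This recovers the result of \cite{CCMQSV}. If $G$ is cyclic of order $p^r$, we get one prime ideal over $(p)$, and a chain of $r+1$ prime ideals over each other prime ideal of $\Z$. This is the theorem of \cite{N_Spec}.
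\end{ex}

For a general $(\M,\A)$, two Burnside functors are considered in \cite{BQS}. One is $\Omega_G$ with the other transfers forgotten. The other is the initial $(\M,\A)$-Tambara functor $\Omega^{\A}_G\subseteq\Omega_G$, whose value at $G/H$ is spanned by the $H$-sets $H/N$ with $N\le_aH$. Below, $q$ and $q'$ are primes or $0$.

\begin{cor}\label{CorBurn}
Let $G$ and $(\M,\A)$ be arbitrary.
\begin{enumerate}
\item The prime ideals of the $(\M,\A)$-Tambara functor $\Omega_G$ correspond bijectively to the $G$-conjugacy classes of triples $(H,L,q)$ with $L\le H$, such that
\begin{itemize}
\item $|N_H(L):L|\notin q\Z$,
\item $L$ is contained in no $K<_aH$,
\item $O^q(L)$ is contained in no $K<_mH$.
\end{itemize}
The ideal of $(H,L,q)$ is contained in that of $(H',L',q')$ if and only if $q\Z\subseteq q'\Z$ and there are $J\le_mH$ and $g\in G$ with
\[ {}^g\!J\le H',\qquad O^{q'}({}^g(L\cap J))=O^{q'}(L'). \]
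\item The prime ideals of $\Omega^{\A}_G$ are the $\PP(H,(q))$ for $H\le G$. We have $\PP(H,(q))\subseteq\PP(H',(q'))$ if and only if $q\Z\subseteq q'\Z$ and there are $J\le_mH$ and $g\in G$ with
\[ {}^g\!J\le H',\qquad\varphi_{{}^g\!J}(H'/N)\in q'\Z\ \text{ for all }\ N<_aH'. \]
\end{enumerate}
\end{cor}
\begin{proof}
(1) Write a prime ideal of $\Omega_G(G/H)$ as $\fp=\fp_H(L,q)$ with $\varphi_L(H/L)=|N_H(L):L|\notin q\Z$. If $L$ is $H$-conjugate to a subgroup of $K$, then $H/L\notin\fp$ lies in the image of $\ind^H_K$. Otherwise $\varphi_L$ vanishes on this image. Next, by lying over and Fact \ref{FactDress}, $\fp$ contains $\Ker\res^H_K$ if and only if $O^q(L)$ is $H$-conjugate to a subgroup of $K$. So the listed conditions describe $U_H$, and Theorem \ref{ThmMain}\,(i) applies.

Let $J\le_mH$. Since the map $\varpi$ in $(\ref{EqSum})$ lies in $\A$, the stabilizer $N$ in $H$ of the subset $LJ/J\subseteq H/J$ satisfies $N\le_aH$. As $L\le N$, we have $N=H$, and thus $LJ=H$. The Mackey condition then gives $\varphi_L\circ\jnd^H_J=\varphi_{L\cap J}$. The inclusions now follow from Theorem \ref{ThmMain}\,(ii) and Fact \ref{FactDress}.

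\noindent(2) Here $\varphi_H$ identifies $\Phi^H\Omega^{\A}_G$ with $\Z$, and $\varphi_H\circ\jnd^H_J=\varphi_J$. So the condition in Theorem \ref{ThmMain}\,(ii) is $\varphi_{{}^g\!J}^{-1}(q\Z)\subseteq\varphi_{H'}^{-1}(q'\Z)$. Testing on $q$ and on the elements $x-\varphi_{{}^g\!J}(x)$, we see that this is equivalent to $q\Z\subseteq q'\Z$ and $\varphi_{{}^g\!J}\equiv\varphi_{H'}$ modulo $q'$. Evaluating the congruence on the basis $H'/N$ gives the assertion.
\end{proof}

\subsection{Representation rings}

Let $RU_G$ be the complete Tambara functor whose value at $G/H$ is the complex character ring $R(H)$, with $\jnd$ given by tensor induction. Let $\zeta_n\in\mathbb{C}$ be a primitive $n$-th root of unity. For $h\in G$ of order $n$ and a prime ideal $\fp\subseteq\Z[\zeta_n]$ with $n\notin\fp$, put
\[ \PP(h,\fp)=\PP\big(\gen{h},\{\chi\mid\chi(h)\in\fp\}\big). \]

\begin{cor}\label{CorRU}
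The prime ideals of $RU_G$ are the $\PP(h,\fp)$, and there is a bijection
\[ \Spec RU_G\cong\coprod_{(H)\ \mathrm{cyclic}}\big(\Spec\Z[\zeta_{|H|},1/|H|]\big)/N_G(H). \]
For $h,h'$ of orders $n,n'$, we have $\PP(h,\fp)\subseteq\PP(h',\fp')$ if and only if $n'$ divides $n$ and, for some $j$ prime to $n'$, the element $h'$ is conjugate to $h^{jn/n'}$ and
\[ \sigma_j(\fp\cap\Z[\zeta_{n'}])\subseteq\fp'. \]
Here $\sigma_j$ is the automorphism $\zeta_{n'}\mapsto\zeta_{n'}^j$. Moreover,
\[ \dim RU_G=1+\max\{\ell(H)\mid H\le G\ \text{is cyclic}\}. \]
\end{cor}
\begin{proof}
By lying over, any prime ideal of $R(H)$ is the inverse image of a prime ideal of $\Z[\zeta_{|H|}]$ under the evaluation at some $h\in H$. It contains $\Ker\res^H_{\gen{h}}$, so it can lie in $U_H$ only if $H=\gen{h}$. In this case the evaluation $R(H)\to\Z[\zeta_n]$ is surjective, kills proper additive transfers, and has a kernel independent of the generator $h$. Thus $U_H\subseteq\Spec\Z[\zeta_n]$.

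Let $\fp\subseteq\Z[\zeta_n]$ be prime. If $n\notin\fp$, then $\fp\in U_H$ by Proposition \ref{PropU}. If $\fp$ contains a prime divisor $q$ of $n$, then $\chi(h)\equiv\chi(h_0)$ modulo $\fp$ for all $\chi$, where $h_0$ is the part of $h$ of order prime to $q$. Then $\fp\notin U_H$. This gives the bijection.

For $k$ dividing $n$ and $K=\gen{h^k}$, the character formula for tensor induction is $(\jnd^H_K\chi)(h)=\chi(h^k)$. It extends to virtual characters by Lemma \ref{LemPhi}. Since $\chi(h^{jk})=\sigma_j(\chi(h^k))$, the inclusions follow from $(\ref{EqIncl})$. Finally, $RU_G$ is finitely generated since its values are, and $\dim U_{\gamma}=1$ for each chain $\gamma$ of cyclic subgroups. So Proposition \ref{PropDim} gives the dimension.
\end{proof}

\begin{rem}
Theorem D in the arXiv version of \cite{CMQSV} states that, for $G$ of prime order $p$, the morphism $\Omega_G\to RU_G$ induces a homeomorphism of spectra. Corollary \ref{CorRU} shows that this needs a correction for odd $p$. Over a prime $q\equiv1\pmod p$, there are $p$ prime ideals in $RU_G$, and only two in $\Omega_G$.

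For $p=3$ this can be checked by hand. Write $R(G)=\Z[t]/(t^3-1)$. Then $RU_G$ has two distinct ideals whose values at $G/e$ and $G/G$ are
\[ \big[(7),\ (7,(t-1)(t-2))\big]\quad\text{and}\quad\big[(7),\ (7,(t-1)(t-4))\big]. \]
The morphism from $\Omega_G$ identifies both quotients with $\Omega_G/[(7),(7)]$, and $[(7),(7)]$ is prime by \cite{N_Spec}. So both ideals are prime, and they have the same inverse image.
\end{rem}

\subsection{Free Tambara functors}

The spectra of $\Omega_G[G/e]$ and $\Omega_G[G/G]$, for $G$ of prime order, form the `Tambara affine line' of \cite{CMQSV}. We can now treat every $G$ and $X$.

\begin{cor}
For $T=\Omega_G[X]$, the set $U_H$ is the complement in $\Spec\Z[t_{L,x}]$ of the closed sets
\[ V\big(q,\ \ t_{L,x}^{\,q}-t_{L\cap K,x}\ \ (L\le H,\ L\not\le K,\ x\in X^L)\big), \]
where $K$ runs through the normal subgroups of $H$ of prime index $q$. The inclusions of prime ideals are given by $(\ref{EqIncl})$, where $\jnd^H_J$ sends $t_{L,x}$ to $t_{L,x}$. Moreover,
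\[ \dim\Omega_G[X]=1+\max_{H\le G}\big(d_H(X)+\ell(H)\big). \]
In particular, $\dim\Omega_G[G/e]=|G|+1$.
\end{cor}
\begin{proof}
By the Mackey condition, $\jnd^H_K\res^H_K(t_{L,x})$ equals $t_{L,x}^{\,q}$ if $L\le K$, and $t_{L\cap K,x}$ otherwise. So the first two assertions follow from $(\ref{EqPoly})$ and Proposition \ref{PropU}. For a chain $\gamma$ starting with $H$, the open set $U_{\gamma}$ contains the zero ideal of $\Z[t_{L,x}]$, and has dimension $1+d_H(X)$. Proposition \ref{PropDim} now gives the formula. For $X=G/e$, we have $d_H(X)=|G:H|$ and $\ell(H)\le|H|-1\le|G|-|G:H|$, so the maximum is attained at $H=e$.
\end{proof}

\section{Appendix: An integral equation over the image of $\res$}

We prove Lemma \ref{LemInt}. The elements $e_i(x)$ are the elementary symmetric functions of $x$ along the fibers of $f\colon D\to O$. For $0\le i\le n$, put
\[ B_i=\{(y,S)\mid y\in O,\ S\subseteq f^{-1}(y),\ |S|=i\},\qquad W_i=\{(y,S,z)\mid(y,S)\in B_i,\ z\in S\}, \]
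with the projections
\[ D\overset{\lambda}{\longleftarrow}W_i\overset{\rho}{\longrightarrow}B_i\overset{\varpi}{\longrightarrow}O. \]
These are restrictions of the maps in $(\ref{EqSum})$, and so $\rho\in\M$ and $\varpi\in\A$. Define
\[ e_i(x)=\varpi_+\rho_{\bullet}\lambda^{\ast}(x). \]
Then $e_0(x)=1$. For $i\ge1$ the map $\rho$ is surjective, and hence $e_i(x)\in\gen{x}(O)$.

By the Mackey condition, $f^{\ast}(e_i(x))$ is given by the same formula, with $B_i\to O$ replaced by
\[ D\times_OB_i=\{(z_0,S)\mid z_0\in D,\ S\subseteq f^{-1}(f(z_0)),\ |S|=i\}\longrightarrow D \]
and with $W_i$ replaced by $\{(z_0,S,z)\mid z\in S\}$. Let $B'_i\subseteq D\times_OB_i$ be the $G$-subset where $z_0\notin S$, and let $e'_i\in T(D)$ be its contribution to $f^{\ast}(e_i(x))$. Note that $e'_n=0$, and put $B'_{-1}=\emptyset$, $e'_{-1}=0$.

The complement of $B'_i$ is isomorphic to $B'_{i-1}$ over $D$, by $(z_0,S)\mapsto(z_0,S\setminus\{z_0\})$. Over this complement, the set $\{(z_0,S,z)\}$ splits into the parts $z=z_0$ and $z\ne z_0$. The first part contributes, as a factor, the restriction of $x$ along $B'_{i-1}\to D$. The second contributes the factor whose additive transfer is $e'_{i-1}$. By the projection formula, we obtain
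\[ f^{\ast}(e_i(x))=e'_i+x\,e'_{i-1}\qquad(0\le i\le n). \]
Therefore
\[ \sum_{i=0}^n(-1)^if^{\ast}(e_i(x))\,x^{n-i}=\sum_{i=0}^n(-1)^i\big(e'_i\,x^{n-i}+e'_{i-1}\,x^{n-i+1}\big)=0, \]
since the sum telescopes. This is the required equation. The last assertion of Lemma \ref{LemInt} is the lying-over theorem for the integral extension $T(O)/\Ker f^{\ast}\subseteq T(D)$. \qed

\end{document}
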